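# Max-Min Fair Transceiver Design for a MIMO Interference Channel: The Exact Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the minimum user rate of a MIMO interference channel can be maximized in polynomial time. The exact problem is known to be NP-hard once every node has two antennas. Let $\rho$ bound the total interference-to-noise ratio at each receiver. We show that, unless P = NP, the best approximation ratio is exactly $1+\rho/2$. This holds for every rational $\rho>0$ and for any numbers $M,N\ge2$ of transmit and receive antennas. The hardness proof shows that it is NP-hard to improve on isotropic transmission, even in networks where nearly all interference can be avoided. A cutting plane algorithm attains the matching ratio.

## I. Introduction

We consider a network of $K$ multi-antenna transmitter-receiver pairs that share one band and treat interference as noise. The task is to choose the transmit covariance matrices so that the smallest user rate is as large as possible.

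This problem is tractable when one side of the network has single antennas. Polynomial time methods are known for scalar channels [2], for single-antenna receivers [3], and for single-antenna transmitters [4].

The MIMO case is harder. Liu, Dai and Luo [5] proved NP-hardness of single-stream design with three antennas. Razaviyayn, Hong and Luo [1, Theorem 1] proved NP-hardness of covariance design with two antennas per node. Liu [6] later gave strong NP-hardness proofs for two subcarriers and for single-stream design with two antennas. Exact interference alignment is NP-hard with three antennas, but it is decidable in polynomial time with two [7]. For a related channel assignment problem, Fallgren [8] ruled out each constant approximation ratio when the number of channels is large enough. The iterative methods of [1], [9] aim at stationary points. To our knowledge, the best ratio for the problem of [1] has not been determined.

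In this paper we determine it. Suppose the total interference-to-noise ratio (INR) is at most $\rho$ at every receiver. Ignoring the interference then loses a factor of at most $1+\rho$. Our contributions are as follows.

1. Every ratio below $1+\rho/2$ is NP-hard to achieve (Theorem 1 and Corollary 1). This holds even when all channel matrices are nonnegative multiples of the $2\times2$ identity and the interference graph is acyclic.
2. The ratio $1+\rho/2$ is achievable in polynomial time, for arbitrary channels and numbers of antennas (Theorem 2).
3. Without a bound on the INR, even the ratio $2^{K^c}$ is NP-hard to achieve with two antennas, for every constant $c$ (Proposition 1).

Section II gives the model and Section III the hardness results. Section IV derives a convex relaxation, which Section V turns into an algorithm. The longer proofs are in the Appendix.

*Notations:* Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $X_+$ for the positive part of a Hermitian matrix $X$. The distance from $t$ to the nearest integer is $|t|_{\mathbb T}$.

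## II. System Model and Problem Formulation

User $k$ has $M_k$ transmit antennas, $N_k$ receive antennas, power budget $P_k>0$ and noise power $\sigma_k^2>0$. The channel from transmitter $j$ to receiver $k$ is $H_{kj}\in\mathbb C^{N_k\times M_j}$. All data have rational real and imaginary parts. The feasible covariances form the set
$$\mathcal Q=\{Q=(Q_1,\dots,Q_K):\ Q_k\succeq0,\ \operatorname{Tr}Q_k\le P_k\ \text{for all }k\}.$$
The normalized signal and interference covariances at receiver $k$ are
$$S_k(Q)=\sigma_k^{-2}H_{kk}Q_kH_{kk}^H,\qquad Z_k(Q)=\sigma_k^{-2}\sum_{j\ne k}H_{kj}Q_jH_{kj}^H .$$
The problem of [1, Theorem 1] is
$$R^*=\max_{Q\in\mathcal Q}\ \min_k R_k(Q),\qquad R_k(Q)=\log\det\big(I+S_k(Q)(I+Z_k(Q))^{-1}\big).\tag{P}$$
An algorithm has *ratio* $\alpha$ if it always returns $Q\in\mathcal Q$ with $\min_kR_k(Q)\ge R^*/\alpha$.

We say that the network has *INR at most* $\rho$ if
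$$\sigma_k^{-2}\sum_{j\ne k}P_j\|H_{kj}\|^2\le\rho\quad\text{for all }k .$$
Equivalently, $\operatorname{Tr}Z_k(Q)\le\rho$ for all $k$ and all $Q\in\mathcal Q$.

## III. NP-Hardness of Approximate Transceiver Design

The reduction passes through a coloring problem. A *test system of width $m$* is a finite set of nodes with a list of *tests*. Each test is a tuple of nodes $(X;Y_1,\dots,Y_m)$, with repetitions allowed. The system is *$\delta$-orientable* if there is a map $\varphi$ from the nodes to $[0,1)$ such that, in every test, at most $\delta m$ indices $i$ satisfy
$$|\varphi(X)-\varphi(Y_i)-\tfrac12|_{\mathbb T}>\delta .$$
If $\pi\varphi$ is read as a beam angle, this says that the beam of $X$ is almost orthogonal to almost all beams of the $Y_i$.

**Lemma 1.** *For every integer $q\ge1$ and rational $\delta\in(0,1/2)$ there is an $m$ for which the following two cases are NP-hard to distinguish among test systems of width $m$:*

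- *the system is $\delta$-orientable;*
- *every coloring of the nodes with $q$ colors has a monochromatic test.*

The proof is in Appendix A. It combines Label Cover with a topological bound on chromatic numbers, an approach due to Dinur, Regev and Smyth [10]; see also [11], [12]. For $\delta\ge1/6$ the lemma also follows from the recently announced hardness of coloring 3-colorable graphs [13]. We need arbitrarily small $\delta$ and do not use that result.

Next, fix a direct channel amplitude $A>0$ and a number $\rho>0$. Let $\mathcal D$ be the set of $2\times2$ positive semidefinite matrices of trace at most one. Define
$$\Phi(Q,Z)=\log\det(I+Z+A^2Q)-\log\det(I+Z),\qquad R_{\rm iso}=2\log\Big(1+\frac{A^2}{2+\rho}\Big).$$
Thus $R_{\rm iso}=\Phi(I/2,\rho I/2)$. The next lemma says that any set of strategies is held to this rate by a suitable mixture of its own members.

**Lemma 2.** *For every nonempty finite $\mathcal C\subset\mathcal D$ there is a $W\in\operatorname{conv}\mathcal C$ such that $\Phi(Q,\rho W)\le R_{\rm iso}$ for all $Q\in\mathcal C$.*

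*Proof:* Let $W$ maximize $\log\det(I+(A^2+\rho)W)$ over $\operatorname{conv}\mathcal C$, and put $B=I+(A^2+\rho)W$. Optimality gives $\operatorname{Tr}(B^{-1}(Q-W))\le0$ for $Q\in\mathcal C$. By concavity of $\log\det$,
$$\log\det(I+\rho W+A^2Q)=\log\det(B+A^2(Q-W))\le\log\det B .$$
Hence $\Phi(Q,\rho W)\le f(w_1)+f(w_2)$, where $w_1,w_2$ are the eigenvalues of $W$ and $f(w)=\log(1+A^2w/(1+\rho w))$. The function $f$ is concave and increasing, and $w_1+w_2\le1$. So the sum is at most $2f(1/2)=R_{\rm iso}$. ∎

**Theorem 1.** *Fix $M,N\ge2$, rational $A,\rho>0$, and $\varepsilon>0$ with $R_{\rm iso}+\varepsilon<\log(1+A^2)-\varepsilon$. For networks with $M_k=M$, $N_k=N$ and INR at most $\rho$, it is NP-hard to distinguish*
$$R^*\ge\log(1+A^2)-\varepsilon\qquad\text{from}\qquad R^*\le R_{\rm iso}+\varepsilon .$$
*The hard networks have $P_k=\sigma_k^2=1$ and an acyclic interference graph. Up to zero padding, $H_{kk}=AI_2$ and $H_{kj}=h_{kj}I_2$, where the $h_{kj}$ lie in a fixed finite set of nonnegative rationals. In the first case, one stream per user achieves the stated rate.*

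The proof is in Appendix B. On these networks the isotropic choice $Q_k=I_2/2$ always achieves $R_{\rm iso}$, so that number cannot be lowered.

**Corollary 1.** *Fix $M,N\ge2$, a rational $\rho>0$, and $1\le\alpha<1+\rho/2$. Achieving ratio $\alpha$ for (P) on networks with these antenna numbers and INR at most $\rho$ is strongly NP-hard.*

*Proof:* As $A\to0$, we have $\log(1+A^2)/R_{\rm iso}\to1+\rho/2$. Choose $A$ and $\varepsilon$ so that $(\log(1+A^2)-\varepsilon)/\alpha>R_{\rm iso}+\varepsilon$. Evaluating the output of a ratio-$\alpha$ algorithm to constant accuracy then separates the two cases of Theorem 1. ∎

If the INR may grow with $K$, a short reduction gives a much larger gap. Its proof is in Appendix C.

**Proposition 1.** *Fix $M,N\ge2$ and an integer $c\ge1$. With no bound on the INR, it is NP-hard to distinguish $R^*\ge K^c$ from $R^*\le2^{-K^c}$.*

## IV. The Max-Min Problem and Its Convex Relaxation

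In this section and the next, the network is arbitrary with INR at most $\rho>0$, and $\alpha=1+\rho/2$. We first compare two interference covariances.

**Lemma 3.** *Let $\bar Z,Z\succeq0$ have trace at most $\rho$. Put*
$$D=(2\bar Z/\rho-I)_+,\qquad\psi_{\bar Z}(Z)=\alpha+\operatorname{Tr}\big(D(\bar Z-Z)\big).$$
*Then $1+3\rho/8\le\psi_{\bar Z}(Z)\le1+3\rho/2$ and*
$$I+\bar Z\preceq\psi_{\bar Z}(Z)\,(I+Z).$$

*Proof:* Write $\psi=\psi_{\bar Z}(Z)$ and $z=\|\bar Z\|/\rho$. If $z\le1/2$, then $D=0$ and $\psi=\alpha$, and both claims are immediate.

Let $z>1/2$, let $e$ be a unit top eigenvector of $\bar Z$, and put $c=2z-1\in(0,1]$. The other eigenvalues of $\bar Z/\rho$ are at most $1-z$. Hence
$$D=c\,ee^H,\qquad \bar Z/\rho\preceq(1-z)I+c\,ee^H .$$
With $w=e^HZe/\rho\in[0,1]$, we have $\psi-1=\rho(\frac12+c(z-w))$. The bounds on $\psi$ follow from $-\frac18\le-\frac{c(1-c)}2\le c(z-w)\le1$.

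For a unit vector $u$, put $t=|e^Hu|^2$, $y=u^HZu/\rho$ and $G=[\,u,\ (Z/\rho)^{1/2}\,]$. The two diagonal blocks of $G^HG$ have norm at most one, and its off-diagonal block has norm $\sqrt y$. Therefore
$$t+w=e^HGG^He\le\|G^HG\|\le1+\sqrt y .$$
Using $(1-z)(1+c)=(1-c^2)/2$ and $c\sqrt y-y\le c^2/4$, we get
$$\begin{aligned}u^H(\bar Z-Z)u/\rho&\le1-z+ct-y\\&\le1-z+c(1-w)+c\sqrt y-y\\&\le\tfrac12(1-c^2)+c(z-w)+\tfrac14c^2\ \le\ (\psi-1)/\rho .\end{aligned}$$
Thus $\bar Z-Z\preceq(\psi-1)I\preceq(\psi-1)(I+Z)$. ∎

The factor $\psi_{\bar Z}$ is affine and equals $\alpha$ at $\bar Z$. This lets us replace a rate constraint by a convex one. For $\gamma>0$ and $\bar N=\max_kN_k$, define
$$\mu(\gamma)=\frac{\rho\,\min\{1,\gamma/\bar N\}^2}{48(1+\rho)^2}.$$

**Proposition 2.** *Fix $\gamma>0$, a user $k$ and $\bar Q\in\mathcal Q$. Put $\bar Z=Z_k(\bar Q)$ and*
$$F_k(Q)=\log\det\big(I+S_k(Q)(I+\bar Z)^{-1}\big)-\frac{\gamma}{\psi_{\bar Z}(Z_k(Q))}.$$
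*Then $F_k$ is concave on $\mathcal Q$, and $F_k(\bar Q)=R_k(\bar Q)-\gamma/\alpha$. Moreover, $F_k(Q)\ge\mu(\gamma)$ for every $Q\in\mathcal Q$ with $R_k(Q)\ge\gamma$.*

*Proof:* The first term is concave, and the reciprocal of a positive affine function is convex. The value at $\bar Q$ follows from $\psi_{\bar Z}(\bar Z)=\alpha$.

Suppose $R_k(Q)\ge\gamma$. Let $x_i\ge0$ be the eigenvalues of $S_k^{1/2}(I+Z_k)^{-1}S_k^{1/2}$ at $Q$, and put $c=1/\psi_{\bar Z}(Z_k(Q))\in(0,1)$. Lemma 3 gives $(I+\bar Z)^{-1}\succeq c(I+Z_k(Q))^{-1}$. Since $\sum_i\log(1+x_i)\ge\gamma$,
$$F_k(Q)\ge\sum_i h(x_i),\qquad h(x)=\log(1+cx)-c\log(1+x).$$
Here $h(0)=0$ and $h'(x)=c(1-c)x/((1+cx)(1+x))$. It follows that $h(x)\ge c(1-c)\min\{1,x\}^2/8$. The bounds on $\psi$ give $c(1-c)\ge\rho/(6(1+\rho)^2)$, and some $x_i$ is at least $\gamma/\bar N$. This proves the last claim. ∎

In particular, every convex combination of designs with minimum rate at least $\gamma$ has minimum rate at least $\gamma/\alpha$.

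## V. The Proposed Algorithm

At any feasible point, Proposition 2 shows that either all rates are about $\gamma/\alpha$ or more, or a hyperplane separates the point from every design of minimum rate at least $\gamma$. We use this alternative inside the ellipsoid method [14], following the round-or-cut idea of [15]. The margin $\mu$ absorbs the numerical errors.

Let $L$ be the input length, including a rational bound $\rho$. If some $H_{kk}=0$, then $R^*=0$, so assume otherwise. We need three preparations.

- The point $Q^\circ=(P_kI/(2M_k))_k$ has $R_k(Q^\circ)\ge\log(1+\operatorname{Tr}S_k(Q^\circ)/(1+\rho))$. Also $R_k\le\operatorname{Tr}S_k$ on $\mathcal Q$. So we can compute positive rationals $\gamma_0,\gamma_1$ of polynomial length with $2\gamma_0\le R^*\le\gamma_1$.
- Put $\mu=\mu(\gamma_0)$. Then $\mu\le\gamma_0$, and $\mu\le\mu(\gamma)$ for all $\gamma\ge\gamma_0$.
- The set $\mathcal Q$ contains a ball of radius $2^{-\mathrm{poly}(L)}$ about $Q^\circ$, and the rates are $2^{\mathrm{poly}(L)}$-Lipschitz on $\mathcal Q$. Shrinking that ball toward an optimal point gives a ball in $\mathcal Q$ on which all rates are at least $R^*-\mu/8$. Its radius is at least a computable number $\varepsilon_0=2^{-\mathrm{poly}(L)}$.

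**Table I: The procedure Search($\gamma$)**

1. Start with a ball that contains $\mathcal Q$.
2. Let $\bar Q$ be the center of the current ellipsoid. If $\bar Q\notin\mathcal Q$, cut with a violated linear inequality of $\mathcal Q$ and go to step 5.
3. Estimate each $R_k(\bar Q)$ within $\mu/8$. If every estimate is at least $\gamma/\alpha+5\mu/8$, return $\bar Q$.
4. Otherwise, take a user $k$ with a smaller estimate. Compute a rational $G$ within $\mu/(8\operatorname{diam}\mathcal Q)$ of $\nabla F_k(\bar Q)$. If $G=0$, report failure. Otherwise keep the half-space $\langle G,Q-\bar Q\rangle\ge0$.
5. Update the ellipsoid. If its volume is below that of a ball of radius $\varepsilon_0$, report failure. Otherwise go to step 2.

The algorithm first runs Search($\gamma_0$) and then bisects $[\gamma_0,\gamma_1]$. A success at the midpoint raises the lower endpoint, and a failure lowers the upper endpoint. When the interval has length at most $\mu/8$, it outputs the design found at the lower endpoint.

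**Theorem 2.** *On networks with INR at most $\rho$, the algorithm has ratio $1+\rho/2$ and runs in time polynomial in $L$. Hence, unless P = NP, $1+\rho/2$ is the smallest polynomial time ratio for (P), for every rational $\rho>0$ and all $M,N\ge2$.*

*Proof:* Fix $\gamma\ge\gamma_0$ and let $\mathcal T=\{Q\in\mathcal Q:\min_kR_k(Q)\ge\gamma\}$. A design returned in step 3 has minimum rate at least $\gamma/\alpha+\mu/2$.

In step 4 we have $F_k(\bar Q)\le3\mu/4$. For $Q\in\mathcal T$, Proposition 2 gives
$$\langle\nabla F_k(\bar Q),Q-\bar Q\rangle\ge F_k(Q)-F_k(\bar Q)\ge\mu/4 .$$
Thus $\langle G,Q-\bar Q\rangle\ge\mu/8$. So no cut removes a point of $\mathcal T$, and $G=0$ is possible only if $\mathcal T$ is empty. If $\gamma\le R^*-\mu/8$, then $\mathcal T$ contains a ball of radius $\varepsilon_0$, and Search($\gamma$) must succeed. In particular, Search($\gamma_0$) succeeds.

The upper endpoint of the bisection therefore always exceeds $R^*-\mu/8$, and the final lower endpoint exceeds $R^*-\mu/4$. The output has minimum rate at least
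$$(R^*-\mu/4)/\alpha+\mu/2\ge R^*/\alpha .$$

The bisection has polynomially many steps. The central-cut ellipsoid method, with the standard rounding [14, Section 3.2], reaches the volume bound in polynomially many iterations on numbers of polynomial length. Step 2 is done exactly by symmetric Gaussian elimination. Steps 3 and 4 need logarithms, rational matrix operations and the positive part of a Hermitian matrix, each to polynomially many bits. Hence the running time is polynomial. The last claim follows from Corollary 1. ∎

**Remark 1:** The same proof covers the interfering broadcast channel of [1], with no limit on the number of streams. There the power constraints are per base station, $S_k$ and $Z_k$ are still linear in $Q$, and $\rho$ bounds $\operatorname{Tr}Z_k$ including intracell interference. The interference channel is a special case, so the threshold is again $1+\rho/2$.

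**Remark 2:** The hardness results also hold when each user is restricted to one stream. The algorithm may use several streams, so we do not claim that $1+\rho/2$ is achievable under that restriction.

## VI. Appendix

### A. Proof of Lemma 1

We use two known results.

*Label Cover* [16], [17]. For every $s>0$ there is a finite alphabet $\Sigma$ for which the following problem is NP-hard. The input is a bipartite multigraph $(U,V,E)$ with maps $\pi_e:\Sigma\to\Sigma$. A labeling $\ell$ satisfies $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. One must distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most a fraction $s$.

*Lyusternik–Shnirelman theorem* [18, Theorem 2.1.1]. If at most $q+1$ closed sets cover the unit sphere $\mathbb S^q\subset\mathbb R^{q+1}$, then one of them contains two antipodal points.

The plan is to map a fine net of $\mathbb S^q$ to nodes. Two nearly antipodal points then receive the same color, and we arrange that this forces a monochromatic test. The construction uses random hyperplanes, as in [19], and tuples that mix endpoints from $U$ and $V$, as in [20]. Notation is local to each appendix.

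**Step 1: Constants.** On $\mathbb S^q$ use the pseudometric $d(g,h)=\min\{\|g-h\|,\|g+h\|\}$. Choose $\Delta\in(0,1/10)$ so that a uniform $\kappa\in\mathbb S^q$ satisfies
$$\Pr[\,|\langle\kappa,g\rangle|\le8\Delta\,]\le\delta/16 .$$
Choose points $p_1,\dots,p_r$ such that every $g$ has $d(g,p_j)\le\Delta$ for some $j$. Define
$$\theta_j(g)=\min\{1,\max\{0,\,2-d(g,p_j)/\Delta\}\}.$$
Call $j$ *active* at $g$ if $\theta_j(g)>0$, that is, if $d(g,p_j)<2\Delta$.

Put $\zeta=\delta\Delta/(2r)$, and fix an even integer $J\ge2r/\delta$. Choose a finite set $\mathcal G\subset\mathbb S^q$ whose closed Euclidean balls of radius $\zeta/2$ cover the sphere. Call $g,h\in\mathcal G$ *neighbors* if $\|g+h\|\le\zeta$. Every $q$-coloring of $\mathcal G$ gives two neighbors the same color. To see this, apply the covering theorem to the unions of the balls of each color.

Let $n=|\mathcal G|$. Number the points $1,\dots,n$, and identify each point with its number in subscripts and comparisons. Define
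$$\eta=\frac{\delta}{16n},\qquad C_0=1,\qquad\tau_g=\frac{\delta^2}{256\,nC_{g-1}},\qquad C_g=C_{g-1}\eta^{-n/\tau_g},\qquad s=\frac{\delta\tau_n}{16n^2C_n}.$$
The $\tau_g$ decrease with $g$. Take the alphabet $\Sigma$ for this $s$, and an integer $m>|\Sigma|^r/\delta^2$. All these constants depend only on $q$ and $\delta$.

**Step 2: The reduction.** A node is a pair $X=(w,x)$, where $w\in(U\cup V)^r$ and $x:\Sigma^r\to\mathbb Z_J$. Labels $a\in\Sigma^r$ for $w$ and $a'\in\Sigma^r$ for $w'$ are *compatible* if, for every $i$:

- $a_i=a_i'$ whenever $w_i=w_i'$;
- $a_i$ and $a_i'$ satisfy every edge that joins $w_i$ and $w_i'$.

For $Y=(w',y)$, let $\operatorname{Bad}(X,Y)$ be the set of $a\in\Sigma^r$ for which some compatible $a'$ has
$$\big|(x(a)-y(a'))/J-\tfrac12\big|_{\mathbb T}>\delta .$$
The tests are all tuples $(X;Y_1,\dots,Y_m)$ in which each $a$ belongs to $\operatorname{Bad}(X,Y_i)$ for at most $\delta m$ indices $i$. The system can be built in polynomial time.

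If $\ell$ satisfies every edge, then $\ell(w)$ and $\ell(w')$ are always compatible. So $\varphi(w,x)=x(\ell(w))/J$ shows that the system is $\delta$-orientable.

From now on, suppose that no labeling satisfies more than a fraction $s$ of the edges, and that some $q$-coloring has no monochromatic test. We derive a contradiction.

**Step 3: A distribution for each node.** We claim that each node $X$ has a distribution $\nu_X$ on $\Sigma^r$ such that
$$\nu_X(\operatorname{Bad}(X,Y))>\delta/2\quad\text{for every }Y\text{ of the same color as }X.\tag{1}$$
Otherwise, the minimax theorem gives a distribution on nodes $Y$ of that color with $\Pr[a\in\operatorname{Bad}(X,Y)]\le\delta/2$ for every $a$. Draw $m$ independent nodes from it. By Chebyshev's inequality, a fixed $a$ is bad for more than $\delta m$ of them with probability at most $1/(m\delta^2)<|\Sigma|^{-r}$. Some draw is therefore a monochromatic test, which proves the claim. Fix one $\nu_X$ for each node.

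**Step 4: A random map from $\mathcal G$ to nodes.** An *outcome* consists of the following variables, initially drawn independently:

- uniform edges $e_i=(u_i,v_i)$, for $1\le i\le r$;
- uniform functions $\omega_j:\Sigma^r\to\{0,\dots,J-1\}$, for $1\le j\le r$;
- uniform vectors $\kappa_b\in\mathbb S^q$, for $b\in\Sigma^r$;
- signs $\xi_g(b)\in\{\pm1\}$, equal to $-1$ with probability $\eta$, for $g\in\mathcal G$ and $b\in\Sigma^r$.

Put $\beta_g(b)=\xi_g(b)\operatorname{sgn}\langle\kappa_b,g\rangle$, with $\operatorname{sgn}0=1$.

Let $w^g_i=v_i$ if $d(g,p_i)\le\Delta$, and $w_i^g=u_i$ otherwise. For $a\in\Sigma^r$ and $j$ active at $g$, define
$$\Pi_g(a)_i=\begin{cases}a_i,&w_i^g=v_i,\\ \pi_{e_i}(a_i),&w_i^g=u_i,\end{cases}\qquad\Pi_{g,j}(a)_i=\begin{cases}a_i,&d(p_i,p_j)>3\Delta,\\ \Pi_g(a)_i,&\text{otherwise.}\end{cases}$$
If $j$ is active at $g$ and $d(p_i,p_j)>3\Delta$, then $w_i^g=u_i$. Hence $\Pi_g=\Lambda_j\circ\Pi_{g,j}$, where $\Lambda_j$ applies $\pi_{e_i}$ in exactly those coordinates. Define the node $X_g=(w^g,x_g)$ by
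$$x_g(a)=\frac J2\,\mathbf 1[\beta_g(\Pi_g(a))=-1]+\sum_{j\text{ active at }g}\big\lfloor\theta_j(g)\,\omega_j(\Pi_{g,j}(a))\big\rfloor\pmod J .$$
Let $\lambda_g$ be the distribution of $\Pi_g(a)$ when $a$ is drawn from $\nu_{X_g}$.

For every outcome and all neighbors $g,h$, we have
$$\nu_{X_g}(\operatorname{Bad}(X_g,X_h))\le\lambda_g\{b:\beta_g(b)=\beta_h(b)\}.\tag{2}$$
Indeed, let $a,a'$ be compatible labels for $w^g,w^h$. Then $\Pi_g(a)=\Pi_h(a')$; call this value $b$. Also $\Pi_{g,j}(a)=\Pi_{h,j}(a')$ whenever $j$ is active at both points. Since $|\theta_j(g)-\theta_j(h)|\le\zeta/\Delta$ for all $j$, the sums in $x_g(a)$ and $x_h(a')$ differ by at most $r(\zeta J/\Delta+1)\le\delta J$. If $\beta_g(b)\ne\beta_h(b)$, the first terms differ by $J/2$, so $a$ is not bad. This proves (2).

**Step 5: Two properties of the initial outcome.**

*(a) For each $g$, $\lambda_g$ is independent of $(\kappa,\xi)$.*

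Choose $j$ with $d(g,p_j)\le\Delta$, so that $\theta_j(g)=1$. Replace the variable $\omega_j$ by
$$\tilde\omega_j=\omega_j+\tfrac J2\,\mathbf 1[\beta_g\circ\Lambda_j=-1]\pmod J .$$
For fixed values of the other variables this is a translation. So $\tilde\omega_j$ is uniform and independent of them. The node $X_g$ and the map $\Pi_g$ depend only on the edges, on $\tilde\omega_j$, and on the $\omega_{j'}$ with $j'\ne j$. This proves (a).

*(b) If $d(f,g)\ge6\Delta$, then $\mathbb E\sum_b\lambda_f(b)\lambda_g(b)\le s$.*

Make the same change of variable for $g$. The index $j$ is inactive at $f$, so $X_f$ does not involve $\omega_j$. Choose $i$ with $d(f,p_i)\le\Delta$, and fix all the new variables except $e_i$.

The node $X_f$ depends on $e_i$ only through $v_i$. Since $d(g,p_i)\ge5\Delta$, every $j'$ active at $g$ has $d(p_i,p_{j'})>3\Delta$. Thus $X_g$ depends on $e_i$ only through $u_i$. Write these nodes as $X_f(v_i)$ and $X_g(u_i)$.

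Label each $v\in V$ by the $i$th coordinate of a sample $a$ from $\nu_{X_f(v)}$. Independently, label each $u\in U$ by the $i$th coordinate of a sample $a'$ from $\nu_{X_g(u)}$. The edge $e_i$ is satisfied whenever $\Pi_f(a)=\Pi_g(a')$, which has probability $\sum_b\lambda_f(b)\lambda_g(b)$. The average over $e_i$ is therefore at most $s$. This proves (b).

**Step 6: Repairing the heavy labels.** We modify the outcome in stages $g=1,\dots,n$. Say that $g$ *claims* $b$ if $g$ is the first point with $\lambda_g(b)\ge\tau_g$. At stage $g$, for each $b$ claimed by $g$ and each $h>g$ with $d(g,h)\le7\Delta$, overwrite $\xi_h(b)$ so that
$$\beta_h(b)=\beta_g(b)\operatorname{sgn}\langle g,h\rangle.\tag{3}$$
The later nodes are then recomputed. Stage $g$ leaves $X_1,\dots,X_g$ unchanged, and each $b$ is claimed at most once. Let $\Omega_0$ be the initial outcome and $\Omega_g$ the outcome after stage $g$. We claim that, for every event $\mathcal E$,
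$$\Pr[\Omega_g\in\mathcal E]\le C_g\Pr[\Omega_0\in\mathcal E].\tag{4}$$
View stage $g$ as a map $T_g$ on outcomes. Once all variables except $(\xi_h)_{h>g}$ are fixed, $T_g$ writes fixed values into a fixed set of at most $n/\tau_g$ signs. Under the initial distribution, those signs already have those values with probability at least $\eta^{n/\tau_g}$, independently of the other signs. Hence
$$\Pr[T_g(\Omega_0)\in\mathcal E]\le\eta^{-n/\tau_g}\Pr[\Omega_0\in\mathcal E].$$
Applying (4) for $g-1$ to the event $T_g^{-1}(\mathcal E)$ now proves (4) by induction.

Call $b$ *unstable at $g$* if $|\langle\kappa_b,g\rangle|\le8\Delta$ or if $\xi_f(b)=-1$ for some $f$. Define two functions of an outcome:
$$D_g=\sum_{\substack{b\text{ unstable at }g\\ \lambda_g(b)<\tau_g}}\lambda_g(b),\qquad W=\sum_{\substack{f<g\\ d(f,g)\ge6\Delta}}\ \sum_b\lambda_f(b)\lambda_g(b).$$
In $\Omega_0$, different labels $b$ are unstable at $g$ independently, each with probability at most $\delta/16+n\eta=\delta/8$. By (a), conditional on $\lambda_g$, the variable $D_g(\Omega_0)$ has mean at most $\delta/8$ and variance at most $\tau_g$. Chebyshev's inequality and (4) give
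$$\Pr[D_g(\Omega_{g-1})>\delta/4]\le64\,C_{g-1}\tau_g/\delta^2=1/(4n).$$
Property (b), Markov's inequality and (4) give
$$\Pr[W(\Omega_n)>\delta\tau_n/4]\le4C_nn^2s/(\delta\tau_n)=1/4 .$$
We can therefore fix a run in which
$$D_g(\Omega_{g-1})\le\delta/4\ \text{ for all }g,\qquad W(\Omega_n)\le\delta\tau_n/4.\tag{5}$$

**Step 7: The contradiction.** Give each $g\in\mathcal G$ the color of its final node $X_g$. There are neighbors $g<h$ of the same color. We bound the $\lambda_g$-mass of the labels $b$ with $\beta_g(b)=\beta_h(b)$ in the final outcome. There are three cases.

*Case 1: $b$ is claimed by some $f\le g$ with $d(f,g)<6\Delta$.* Then $d(f,h)\le7\Delta$. By (3),
$$\beta_g(b)=\beta_f(b)\operatorname{sgn}\langle f,g\rangle,\qquad\beta_h(b)=\beta_f(b)\operatorname{sgn}\langle f,h\rangle ,$$
where the first equality is trivial if $f=g$. These signs are opposite, because $|\langle f,g\rangle|\ge1-18\Delta^2>\zeta\ge|\langle f,g+h\rangle|$. Such labels contribute nothing.

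*Case 2: $b$ is claimed by some $f<g$ with $d(f,g)\ge6\Delta$.* Then $\lambda_f(b)\ge\tau_n$. By (5), these labels have total $\lambda_g$-mass at most $W(\Omega_n)/\tau_n\le\delta/4$.

*Case 3: no $f\le g$ claims $b$.* Then $\lambda_g(b)<\tau_g$. By (5), the labels of this kind that are unstable at $g$ in $\Omega_{g-1}$ have mass at most $\delta/4$.

For each remaining $b$, all signs $\xi_f(b)$ equal $1$ in $\Omega_{g-1}$, and $|\langle\kappa_b,g\rangle|>8\Delta$. So $\langle\kappa_b,h\rangle$ has the opposite sign and absolute value greater than $7\Delta$. Thus $\beta_g(b)\ne\beta_h(b)$ at that time.

Later, $\xi_h(b)$ can be overwritten only by a point $f$ that claims $b$ and has $d(f,h)\le7\Delta$. For such a point, $\beta_f(b)=\operatorname{sgn}\langle\kappa_b,f\rangle$, and $f\operatorname{sgn}\langle f,h\rangle$ is within Euclidean distance $7\Delta$ of $h$. So (3) prescribes the value $\operatorname{sgn}\langle\kappa_b,h\rangle$, and nothing changes. These labels contribute nothing.

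The total mass is at most $\delta/2$. By (2), this contradicts (1). ∎

### B. Proof of Theorem 1

It suffices to treat $M=N=2$. After zero padding, the rates depend only on the leading $2\times2$ block of each $Q_k$, and these blocks range over $\mathcal D$.

**Step 1: Constants.** Choose a rational $\delta\in(0,1/2)$ with
$$\log\Big(1+\frac{A^2}{1+\rho(\delta+\pi^2\delta^2)}\Big)\ge\log(1+A^2)-\varepsilon .$$
The function $\Phi$ is uniformly continuous on $\mathcal D\times\rho\mathcal D$. Choose $\eta\in(0,1)$ so that moving its first argument by at most $\eta$ and its second by at most $3\rho\eta$ changes it by at most $\varepsilon$.

Let $\mathcal F\subset\mathcal D$ be a finite $\eta$-net, of size $n$. For $Q\in\mathcal D$, fix a point $[Q]\in\mathcal F$ within distance $\eta$ of $Q$. Apply Lemma 1 with $q=n2^n$ and this $\delta$ to get $m$.

Fix an integer $\ell\ge n/\eta$. By rounding weights, each convex combination of a subset of $\mathcal F$ is within $\eta$ of an average of $\ell$ members of that subset, with repetitions allowed. Finally, for $1\le c\le m\ell$, fix a rational $h_c>0$ with
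$$(1-\eta)\frac{\rho c}{m\ell}\le h_c^2\le\frac{\rho c}{m\ell}.$$

**Step 2: The network.** Given a test system of width $m$, we create users in layers $0,\dots,n$. Each user has a *type*, which is a node of the system. All users have $H_{kk}=AI$ and $P_k=\sigma_k^2=1$.

Layer $0$ has one user of each type, and these users receive no interference.

Layer $t+1$ has one user $k$ of type $X$ for each choice of

- a test $(X;Y_1,\dots,Y_m)$, and
- an $m\times\ell$ array $(k_{ij})$ of users from layers $0,\dots,t$, where $k_{ij}$ has type $Y_i$.

If a user $k'$ occurs $c\ge1$ times in this array, set $H_{kk'}=h_cI$. All other cross channels are zero.

The INR is at most $\rho$, and interference flows only to higher layers. Since $n,m,\ell$ are constants, the network can be built in polynomial time.

**Step 3: Orientable systems.** Let $\varphi$ witness $\delta$-orientability. Each user of type $X$ transmits with covariance $v_Xv_X^T$, where
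$$v_X=(\cos\pi\varphi(X),\ \sin\pi\varphi(X))^T .$$
In each test, all but at most $\delta m$ indices satisfy $|v_X^Tv_{Y_i}|\le\pi\delta$. So a user $k$ of type $X$ has $v_X^TZ_kv_X\le\rho(\delta+\pi^2\delta^2)$. The Cauchy–Schwarz inequality then gives
$$R_k=\log\big(1+A^2v_X^T(I+Z_k)^{-1}v_X\big)\ge\log\Big(1+\frac{A^2}{1+v_X^TZ_kv_X}\Big)\ge\log(1+A^2)-\varepsilon .$$

**Step 4: Systems with no good coloring.** Suppose every $q$-coloring has a monochromatic test, and let $Q\in\mathcal Q$ be arbitrary. Define
$$\mathcal C_t(X)=\{[Q_k]:\ k\text{ has type }X\text{ and layer at most }t\}.$$
These are nonempty subsets of $\mathcal F$ that increase with $t$. So for each $X$ there is a $t<n$ with $\mathcal C_t(X)=\mathcal C_{t+1}(X)$. Color $X$ by the pair $(t,\mathcal C_t(X))$ for the least such $t$. This uses at most $q$ colors.

Let $(X;Y_1,\dots,Y_m)$ be a monochromatic test, with color $(t,\mathcal C)$. Take $W\in\operatorname{conv}\mathcal C$ from Lemma 2, and choose $W_1,\dots,W_\ell\in\mathcal C$ whose average is within $\eta$ of $W$. Since $\mathcal C_t(Y_i)=\mathcal C$, there are users $k_{ij}$ of type $Y_i$ and layer at most $t$ with $[Q_{k_{ij}}]=W_j$.

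Let $k$ be the user of layer $t+1$ for this test and this array. Then
$$[Q_k]\in\mathcal C_{t+1}(X)=\mathcal C,\qquad\|Z_k(Q)-\rho W\|\le3\rho\eta .$$
The second bound adds three errors, each at most $\rho\eta$: rounding the gains, passing to the net, and replacing $W$ by the average. By the choice of $\eta$ and Lemma 2,
$$R_k(Q)\le\Phi([Q_k],\rho W)+\varepsilon\le R_{\rm iso}+\varepsilon .$$
Since $Q$ was arbitrary, $R^*\le R_{\rm iso}+\varepsilon$. ∎

### C. Proof of Proposition 1

Again it suffices to treat $M=N=2$. Take a 3-SAT formula with three literals per clause and no complementary literals in one clause. Create one user for each literal occurrence, and order the three users of each clause cyclically. Put $T=2^{K^c}$, $P_k=\sigma_k^2=1$ and $H_{kk}=T^3I$. For $j\ne k$, set
$$H_{kj}=\begin{cases}\operatorname{diag}(T^4,0),&j\text{ and }k\text{ are complementary literals},\\ \operatorname{diag}(0,T^4),&j\text{ is the predecessor of }k\text{ in its clause},\\0,&\text{otherwise.}\end{cases}$$

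Suppose the formula has a satisfying assignment. A true literal uses $\operatorname{diag}(1,0)$. A false literal uses $\operatorname{diag}(0,T^{-4})$ if its predecessor is true, and $\operatorname{diag}(0,1)$ otherwise. In the first two situations the user sees no interference on its active antenna. In the third, its predecessor uses power $T^{-4}$, because the clause is satisfied. Every rate is therefore at least
$$\log\big(1+T^6/(1+T^4)\big)\ge\log(T^2/2)\ge K^c .$$

Conversely, suppose all rates exceed $2T^{-2}$. Each $Z_k$ is diagonal, so
$$R_k\le\operatorname{Tr}\big(S_k(I+Z_k)^{-1}\big)=\sum_{i=1}^2\frac{T^6(Q_k)_{ii}}{1+(Z_k)_{ii}} .$$
Each user $k$ can thus select an antenna $i$ whose term exceeds $T^{-2}$. Then $(Q_k)_{ii}>(Q_j)_{ii}$ for every $j$ that interferes with $k$ on antenna $i$. It follows that two complementary literals cannot both select antenna 1, and the three users of a clause cannot all select antenna 2. Making the literals that select antenna 1 true therefore satisfies the formula.

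Hence an unsatisfiable formula gives $R^*\le2T^{-2}\le2^{-K^c}$. ∎
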